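\documentclass[11pt]{amsart}
\usepackage{geometry,amsthm,mathtools,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{thmA}{\bf Theorem \ref{thm: main}}
\newtheorem*{thmB}{\bf Theorem \ref{thm: Brody}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}

\title{Hermitian space forms via holomorphic Killing forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the compact Hermitian manifolds of constant Chern holomorphic sectional curvature whose Bochner tensor is symmetric in its two pairs of indices. If the constant is non-zero, the metric is K\"ahler. If it is zero, the universal cover is the product of a complex Lie group with copies of one exceptional space, the affine quadric of dimension seven. This is a Hermitian counterpart of the Cartan--Schouten theorem.

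The same list describes the compact manifolds of non-positive holomorphic sectional curvature with a dense set of Brody directions, and the compact Hermitian manifolds whose metric is conserved by a holomorphic geodesic flow. No homogeneity, and no condition on the torsion or the Ricci curvature, is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A K\"ahler metric is Bochner--K\"ahler exactly when it is locally conformal to a Hermitian metric whose Chern holomorphic sectional curvature $H$ is pointwise constant. Such K\"ahler metrics were classified by Bryant \cite{Br}. Kol\'a\v{r}, Schmalz and Sykes \cite{KSS} obtained all of their potentials from a constant Hermitian form and a linear differential equation. Much less is known once the conformal class contains no K\"ahler metric, even for \emph{Hermitian space forms}, that is, when $H$ equals a constant $c$.

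A long-standing conjecture predicted that a compact Hermitian space form is K\"ahler if $c\neq0$ and Chern flat if $c=0$. In the second case it would be covered by a complex Lie group, by Boothby's theorem \cite{Bo}. The conjecture holds for surfaces \cite{BG,ADM} and for threefolds \cite{QT,CZ}. It holds for locally conformally K\"ahler metrics \cite{CCN,HW}, where the proof of Huang and Wan passes through Bochner--K\"ahler geometry, and under the stronger assumption of constant real bisectional curvature \cite{Ta}. However, Qin and Tian \cite{QT} have recently found compact counterexamples to the flatness assertion. This raises the question of what the correct list of space forms is.

We answer this question in every dimension, under one conformally invariant condition. The \emph{Bochner tensor} of a Hermitian metric will mean the totally trace-free part of its Chern curvature $R_{i\bar jk\bar l}$. We call a tensor of this type \emph{symmetric} if it is unchanged when the pairs $i\bar j$ and $k\bar l$ are exchanged. The Bochner tensor is symmetric for all surfaces, all locally conformally K\"ahler metrics and all Chern flat metrics.

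To describe the exceptional space, let $\Lambda^2\C^8=\Lambda_{21}\oplus\Lambda_7$ be the decomposition under $\Spin(7)\subset\SO(8)$, with projections $\pi_{21}$ and $\pi_7$, and put
\begin{equation}\label{eqn: Q}
Q=\{z\in\C^8\,|\,z_0^2+\dots+z_7^2=1\},\qquad
g_Q=|\pi_{21}(z\wedge dz)|^2-|\pi_7(z\wedge dz)|^2 .
\end{equation}
Despite the minus sign, $g_Q$ is positive definite.

\begin{thmA}
Let $(M,g)$ be a compact Hermitian manifold with $H\equiv c$ and symmetric Bochner tensor. If $c\neq0$, then $g$ is K\"ahler. If $c=0$, then the universal cover of $M$ is holomorphically isometric to
\begin{equation}\label{eqn: product}
G\times(Q,s_1g_Q)\times\dots\times(Q,s_kg_Q),\qquad k\ge0,\quad s_i>0,
\end{equation}
where $G$ is a simply connected complex Lie group with a left-invariant Hermitian metric.
\end{thmA}

The assertion for $c\ne0$ reduces quickly to \cite{CCN,HW}, and the substance of the theorem is the case $c=0$. That case has two reformulations in which no curvature symmetry appears. Recall that a \emph{Brody curve} is a non-constant holomorphic map $\C\to M$ with bounded derivative.

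\begin{thmB}
For a compact Hermitian manifold $(M,g)$ the following are equivalent.
\begin{enumerate}
\item $H\le0$, and the tangent lines of Brody curves are dense in $\mathbb P(TM)$.
\item $M$ has a holomorphic affine connection whose geodesics have constant speed.
\item The universal cover of $M$ is a product \eqref{eqn: product}.
\end{enumerate}
\end{thmB}

Thus, within this class, the flatness conjecture is true up to dimension six, and every failure of it comes from $Q$. The symmetry hypothesis does not follow from $H\equiv0$ locally (see \S\ref{sec: noncompact}). We do not know whether it follows on compact manifolds, so the unrestricted classification is not settled here.

The model for these results is the theorem of Cartan and Schouten \cite{CS}, extended to indefinite signature by Wolf \cite{Wo}, in which Lie groups and the seven-sphere arise from flat metric connections with skew torsion. Here the connection is not flat and its torsion is not assumed to be a $3$-form. Moreover, the local problem has many more solutions, so compactness is essential. Our last step uses the skew-torsion holonomy theorem \cite{Na,OR}, as Agricola and Friedrich \cite{AF} did in the Riemannian case. Compact quotients of $Q$ were found by Kobayashi and Yoshino \cite{KY}. In view of this and of \cite{QT}, we claim no novelty for the existence of compact non-flat examples.

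The paper is organised as follows. Section \ref{sec: curvature} converts the hypotheses into the existence of a holomorphic connection. Section \ref{sec: local} expresses the metric as a constant Hermitian form in the Killing forms of that connection. Section \ref{sec: examples} contains examples. In Section \ref{sec: volume}, which is the main step, we combine the local formula with Fourier analysis to show that the Ricci curvature vanishes. Section \ref{sec: holonomy} determines the holonomy and completes the proofs. All manifolds are connected and all metrics are smooth.

\section{Chern Curvature and Holomorphic Curves}\label{sec: curvature}

We write $TM$ for the holomorphic tangent bundle and $\langle X,Y\rangle=g_{k\bar l}X^k\overline{Y^l}$. The Chern connection $\nabla$, its torsion and its curvature are given by
\[
\Gamma_{ik}^p=g^{p\bar l}\partial_ig_{k\bar l},\qquad
T_{ik}^p=\Gamma_{ik}^p-\Gamma_{ki}^p,\qquad
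R_{i\bar jk\bar l}=-g_{p\bar l}\,\partial_{\bar j}\Gamma_{ik}^p .
\]
We have $\overline{R_{i\bar jk\bar l}}=R_{j\bar il\bar k}$ and $H(X)=R(X,\bar X,X,\bar X)/|X|^4$. The Bianchi identities read
\begin{gather}
(\nabla_{\bar Y}T)(X,Z)=R(Z,\bar Y)X-R(X,\bar Y)Z,\label{eqn: B1}\\
(\nabla_XR)(Z,\bar Y)-(\nabla_ZR)(X,\bar Y)=-R(T(X,Z),\bar Y),\label{eqn: B2}\\
\sum_{\mathrm{cyclic}}\big((\nabla_XT)(Y,Z)+T(T(X,Y),Z)\big)=0.\label{eqn: B3}
\end{gather}
For a holomorphic curve $f(t)$, the Gauss equation at points where $f'\ne0$ is
\begin{equation}\label{eqn: Gauss}
\partial_t\partial_{\bar t}\log|f'|^2=-H(f')|f'|^2+\frac{|(\nabla_tf')^\perp|^2}{|f'|^2}.
\end{equation}
Put $T_X=T(X,\cdot)$. Let $D$ be the torsion-free connection with $D_X=\nabla_X-\frac12T_X$ and with $(0,1)$-part $\bar\partial$.

Suppose that $H\equiv c$ and set
\[
R^0_{i\bar jk\bar l}=R_{i\bar jk\bar l}-\tfrac c2(g_{i\bar j}g_{k\bar l}+g_{i\bar l}g_{k\bar j}).
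\]
By polarisation, the symmetrisation of $R^0$ over both $i,k$ and $j,l$ vanishes. Hence
\[
A_Y(X,Z)=R^0(X,\bar Y,Z,\bar Y)
\]
is skew in $X,Z$. The part of $R$ that changes sign under the exchange of pairs is the sum of the polarisation of $A$ and its conjugate. Therefore $R$ is symmetric if and only if $A=0$, and this holds if and only if $R^0$ is skew in both $i,k$ and $j,l$.

Likewise, the Bochner tensor is symmetric if and only if $A$ is pure trace. Writing $y=\langle\cdot,Y\rangle$, this means that
\begin{equation}\label{eqn: pure trace}
A_Y=y\wedge(y\circ S)
\end{equation}
for a field of endomorphisms $S$. Identity \eqref{eqn: B2} gives
\begin{equation}\label{eqn: dA}
(\nabla_WA)_Y(X,Z)-(\nabla_XA)_Y(W,Z)=-c\,y(T(W,X))\,y(Z)-A_Y(T(W,X),Z).
\end{equation}

\begin{prop}\label{prop: reduction}
Let $M$ be compact, with $H\equiv c$ and symmetric Bochner tensor. Then $R$ is symmetric. If $c\neq0$, then $g$ is K\"ahler.
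\end{prop}

\begin{proof}
A compact Hermitian space form is K\"ahler if it is a surface \cite{BG,ADM}, or if it is locally conformally K\"ahler \cite{CCN,HW}. So let $n=\dim M\ge3$, and suppose that $c\ne0$ or $A\not\equiv0$. It suffices to show that $g$ is locally conformally K\"ahler.

Take $W,X,Z\in\ker y$. The left side of \eqref{eqn: dA} vanishes by \eqref{eqn: pure trace}, so $y(T(W,X))\,y(SZ)=0$. At a point where $A\ne0$, the form $y\circ S$ is non-zero on $\ker y$ for a dense set of $y$. There we obtain $T(W,X)\in\operatorname{span}\{W,X\}$ for all $W,X$, that is,
\begin{equation}\label{eqn: vectorial}
T(W,X)=\alpha(W)X-\alpha(X)W
\end{equation}
for a covector $\alpha$.

If $c\ne0$, then \eqref{eqn: dA} gives $T=0$ in the interior of $\{A=0\}$. If $c=0$, this interior is empty. Indeed, since $A_Y$ is skew, \eqref{eqn: dA} determines $\nabla_WA$, and so $|\nabla^{1,0}A|\le C|A|$. By Carleman's unique continuation along complex lines in charts, $A$ cannot vanish on an open set.

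In either case \eqref{eqn: vectorial} holds on a dense set, hence everywhere. The fundamental form then satisfies $d\omega=\vartheta\wedge\omega$ with $\vartheta=\alpha+\bar\alpha$. So $d\vartheta\wedge\omega=0$, which gives $d\vartheta=0$ because $n\geq3$.
\end{proof}

We call a Hermitian metric \emph{conservative} if there is a holomorphic affine connection whose complex geodesics have constant speed.

\begin{prop}\label{prop: conservative}
For any Hermitian metric the following are equivalent:
\begin{enumerate}
\item $g$ is conservative;
\item $D$ is holomorphic;
\item $R(X,\bar X)X=0$ for all $X$;
\item $H\equiv0$ and $R$ is symmetric.
\end{enumerate}
On a compact manifold they are also equivalent to condition (1) of Theorem \ref{thm: Brody}.
\end{prop}

\begin{proof}
By polarisation, (3) says that $R_{i\bar jk\bar l}$ is skew in $i,k$. This is equivalent to (4) by the discussion above, and to (2) by the formula for $R$.

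If (2) holds, the geodesics of $D$ satisfy $\nabla_tf'=0$, and so they have constant speed. Conversely, let $D'$ be a connection as in (1), which we may take to be torsion-free, and put $E=D-D'$. Differentiating the speed gives $\langle E(X,X),X\rangle=0$ for all $X$. Hence $E=0$.

Now let $M$ be compact. If (1) holds, the geodesic flow preserves the compact sphere bundles. It is therefore defined for all complex times, and every non-constant geodesic is a Brody curve.

Conversely, let $H\le0$ and let $f$ be a Brody curve. By \eqref{eqn: Gauss}, $\log|f'|^2$ is subharmonic on $\C$. It is bounded above, so it is constant. Then $H(f')=0$ and the tangent line of $f$ is parallel, which gives $R(f',\overline{f'})f'=0$. If such directions are dense, (3) follows.
\end{proof}

\section{Local Description by Killing Forms}\label{sec: local}

A \emph{Killing form} of a holomorphic torsion-free connection $D$ is a holomorphic $1$-form $\varphi$ such that $D\varphi$ is skew. Equivalently, $\varphi(f')$ is constant along every geodesic $f$. We write $K$ for the curvature of $D$.

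\begin{theorem}\label{thm: local}
A Hermitian metric on a simply connected complex $n$-manifold is conservative if and only if
\begin{equation}\label{eqn: formula}
g=\sum_{a=1}^m\varepsilon_a|\varphi^a|^2,\qquad \varepsilon_a=\pm1,\quad m\le\tfrac12n(n+1),
\end{equation}
where the $\varphi^a$ are Killing forms of a holomorphic torsion-free connection. In particular, conservative metrics are real-analytic.
\end{theorem}

\begin{proof}
A metric of the form \eqref{eqn: formula} is clearly conservative. For the converse, $D$ is holomorphic by Proposition \ref{prop: conservative}.

Let $\varphi$ be a smooth $(1,0)$-form for which $\mu_{ik}=D_i\varphi_k$ is skew. The Ricci identity expresses $D_j\mu_{ik}-D_i\mu_{jk}$ linearly in $\varphi$, with coefficients from $K$. Since $\mu$ is skew, the same is true of $D_j\mu_{ik}$. These equations define a holomorphic connection $\mathbb D$ on $\mathbb E=T^*M\oplus\Lambda^2T^*M$, whose parallel sections correspond to Killing forms. The holomorphic differential operator $\mathcal L\varphi=(\varphi_k,D_{[i}\varphi_{k]})$ satisfies $\mathbb D^{1,0}\mathcal L\varphi=0$ for every $\varphi$ as above.

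With $D$ acting on the unbarred index only, $D_ig_{k\bar l}=\frac12T_{ik}^pg_{p\bar l}$ is skew in $i,k$. Holomorphic operators in the first factor commute with antiholomorphic operators in the second. Hence the Hermitian section $\hat g=(\mathcal L\otimes\bar{\mathcal L})g$ of $\mathbb E\otimes\bar{\mathbb E}$ is parallel in the $(1,0)$-directions. By conjugation it is parallel.

The image of $\hat g\colon\bar{\mathbb E}^*\to\mathbb E$ is therefore a parallel subbundle $\mathbb E_0$. The curvature $\mathbb F$ of $\mathbb D$ has type $(2,0)$, so the $(2,0)$-part of the Ricci identity for $\hat g$ is $(\mathbb F\otimes1)\hat g=0$. Thus $\mathbb E_0$ is flat. Diagonalising $\hat g$ in a parallel frame of $\mathbb E_0$ and projecting to $T^*M$ gives \eqref{eqn: formula}.
\end{proof}

\section{Examples}\label{sec: examples}

Products of conservative metrics are conservative. So are left-invariant Hermitian metrics on complex Lie groups, since they have $R=0$.

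\subsection{The seven-dimensional quadric}\label{sec: quadric}
Give $Q$ the Levi-Civita connection of the holomorphic metric $\sum dz_j^2$. Along its geodesics $z''$ is proportional to $z$, so $z\wedge z'$ is constant. Hence $g_Q$ has the form \eqref{eqn: formula}. It remains to check positivity.

Identify $\Lambda^2\C^8$ with $\mathfrak{so}(8,\C)$. By triality, $(\mathfrak{so}(8),\mathfrak{spin}(7))$ is a symmetric pair, and
\[
\mathfrak l=\Lambda_{21}^{\R}\oplus\I\Lambda_7^{\R}
\]
is a real form isomorphic to $\mathfrak{so}(7,1)$. The Hermitian form $|\pi_{21}|^2-|\pi_7|^2$ is a multiple of the Killing form twisted by the conjugation in $\mathfrak l$. So $\Spin(7,1)$ acts on $Q$ preserving $g_Q$.

The group $\Spin(7)$ is transitive on orthonormal pairs in $\R^8$. For $X\perp e_0$ this gives
\[
|\pi_7(e_0\wedge X)|^2=\tfrac7{28}|X|^2,\qquad|\pi_{21}(e_0\wedge X)|^2=\tfrac{21}{28}|X|^2 .
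\]
Thus $g_Q=\frac12|dz|^2$ at $e_0$. Taking adjoints, we also see that $\mathfrak l\,e_0=T_{e_0}Q$. The orbit $O$ of $e_0$ is therefore open, and $g_Q$ is a homogeneous, hence complete, metric on it.

A boundary point of $O$ could be joined to $O$ by a geodesic segment. This segment would leave $O$ after a finite length, contradicting completeness. So $O=Q$, and $g_Q$ is a complete conservative metric.

The manifold $Q$ is homotopy equivalent to $S^7$. It is not a Lie group, since a simply connected Lie group with $\pi_3=0$ is contractible.

\subsection{Compact quotients}\label{sec: quotients}
The stabiliser of $e_0$ is a real algebraic group with Lie algebra $\mathfrak g_2$, so it is compact. Hence every torsion-free cocompact lattice in $\Spin(7,1)$ gives a compact quotient of $Q$, as in \cite{KY}.

The lattice need not respect the splitting \eqref{eqn: product}. Take a number field with $l$ complex places and more than $k$ real places. Choose a quadratic form of rank $8$ with signature $(7,1)$ at $k$ real places and definite at the others. It defines an irreducible cocompact arithmetic lattice in $\Spin(8,\C)^l\times\Spin(7,1)^k$, and so a compact quotient of $\Spin(8,\C)^l\times Q^k$.

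\subsection{Non-compact examples}\label{sec: noncompact}
The metric $|dz|^2+|z\wedge dz|^2$ on $\C^n$, $n\ge2$, is complete, conservative and not flat (compare \cite{CCN}). So compactness cannot be replaced by completeness in Theorem \ref{thm: main}.

Next, let $g_0$ be the homogeneous Bochner--K\"ahler metric with potential
\[
\log(1+|z'|^2)-\log(1-|z''|^2),
\]
see \cite{Br,KSS}. Multiplying a metric by $\e^u$ changes its curvature to $\e^u(R_{i\bar jk\bar l}-u_{i\bar j}g_{k\bar l})$. It follows that $(1+|z'|^2)^2(1-|z''|^2)^2g_0$ has $H\equiv0$. At the origin, for unit vectors in the two factors,
\[
R(X',\bar X',X'',\bar X'')=-2,\qquad R(X'',\bar X'',X',\bar X')=2 .
\]
So $A\ne0$. The product of this metric with a flat line still has $H\equiv0$. It violates \eqref{eqn: pure trace}, as one sees by adding to $Y$ a component along the line. Thus the symmetry of the Bochner tensor is not a local consequence of $H\equiv0$.

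\section{Volume along Complex Geodesics}\label{sec: volume}

When $R$ is symmetric, its traces over the first and the second pair agree. We denote both by $\Ric$.

\begin{prop}\label{prop: Ricci}
A conservative metric on a compact manifold satisfies $\Ric=0$. It is also balanced, that is, $\operatorname{tr}T_X=0$ for all $X$.
\end{prop}

The proof uses the following lemma. It is a relative of Luecking's theorem on Toeplitz operators of finite rank \cite{Lu,AR}, and we give a direct argument.

\begin{lem}\label{lem: Fourier}
Let $f_1,\dots,f_r$ be linearly independent entire functions of exponential type on $\C^n$, and let $P=\sum\varepsilon_i|f_i|^2$ with $\varepsilon_i=\pm1$. Suppose that
\begin{equation}\label{eqn: growth}
\int_{\C^n}\frac{P^2}{(1+|X|)^{2n+1}}<\infty
\quad\mbox{ and }\quad
\liminf_{\rho\to\infty}\rho^{-2n}\int_{|X|<\rho}P^2<\infty .
\end{equation}
Then $P=\sum_{\lambda\in\Lambda}c_\lambda\e^{\lambda-\bar\lambda}$ for a finite set $\Lambda$ of complex linear forms and constants $c_\lambda\ne0$. The functions $\e^\lambda$ form a basis of $\operatorname{span}\{f_i\}$.
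\end{lem}

\begin{proof}
The function $P$ is tempered on $\R^{2n}$ and extends to an entire function of exponential type on $\C^{2n}$. Its Fourier transform therefore has compact support. To see this, apply the Paley--Wiener theorem to the $L^2$ functions $P(X)\chi(\delta X)$ and let $\delta\to0$, where $\chi(0)=1$ and $\hat\chi$ is smooth with compact support.

Consequently, every derivative of $P$ is the convolution of $P$ with a Schwartz function. Let $\rho_k\to\infty$ be radii for which $P^2$ has bounded means. Split $P$ into its parts inside and outside the ball of radius $\rho_k$. Young's inequality controls the first part and rapid decay controls the second. This shows that each derivative of $P$ has bounded square means on the balls of radius $\rho_k/2$.

For multi-indices $\alpha_1,\dots,\alpha_r$, the Wronskian $W=\det(\partial^{\alpha_i}f_j)$ satisfies
\[
\det\big(\partial^{\alpha_i}\bar\partial^{\alpha_j}P\big)=\pm|W|^2 .
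\]
Hence the subharmonic function $|W|^{4/r}$ has bounded means on these balls. It is then bounded, so $W$ is constant.

By linear independence, one of the Wronskians is non-zero. Cramer's rule now shows that all derivatives of the vector $(f_1,\dots,f_r)$ lie in an $r$-dimensional space. So there are non-zero polynomials $p_k$ with $p_k(\partial/\partial X^k)f_i=0$ for all $i$. The same operators annihilate $P$, and so $\hat P$ has finite support.

Thus $P=\sum c_\lambda\e^{\lambda-\bar\lambda}$ with polynomials $c_\lambda(X,\bar X)$. If $d$ is their largest degree, the mean of $P^2$ on $\{|X|<\rho\}$ grows like $\rho^{2d}$, by the Riemann--Lebesgue lemma. So $d=0$. The last assertion follows from the polarised identity
\[
\sum\varepsilon_if_i(X)\overline{f_i(Y)}=\sum c_\lambda\e^{\lambda(X)}\e^{-\overline{\lambda(Y)}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: Ricci}]
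We work on the universal cover $\tilde M$, where $D$ has entire exponential maps $\exp_z\colon T_z\tilde M\to\tilde M$. Transport a unit element of $\Lambda^nT_z\tilde M$ by $D$ along $t\mapsto\exp_ztX$ up to $t=1$, and call the result $\nu_z(X)$. It depends holomorphically on $X$. Put
\[
P_z(X)=|\nu_z(X)|^2>0 .
\]
If $X_t$ is the velocity of the geodesic, then
\begin{equation}\label{eqn: logP}
\partial_t\log P_z(tX)=\tfrac12\operatorname{tr}T_{X_t},\qquad
\partial_t\partial_{\bar t}\log P_z(tX)=-\Ric(X_t,\bar X_t).
\end{equation}
So we have to show that $P_z\equiv1$.

\emph{Step 1: Lemma \ref{lem: Fourier} applies to $P_z$ for almost every $z$.}
Taking the determinant of \eqref{eqn: formula} and diagonalising, we obtain
\[
|\nu|^2=\sum_{i=1}^r\varepsilon_i|\Omega_i(\nu)|^2\qquad\forall\,\nu\in\Lambda^nT\tilde M .
\]
Here the $\Omega_i$ are linearly independent combinations of the forms $\varphi^{a_1}\wedge\dots\wedge\varphi^{a_n}$. Let $\mathcal V$ be their span.

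The entire functions $f_i=\Omega_i(\nu_z)$ are linearly independent, because $\exp_z$ is locally invertible at $0$. They have exponential type. Indeed, the connections $D$ and $\mathbb D$ come from the compact manifold $M$, so their parallel sections grow at most exponentially with the length of a path.

Let $\mathfrak m$ be the measure on $TM$ with density $(\det g)^2$ in the coordinates $(z,X)$. The geodesic spray has holomorphic divergence $-2D_{ik}^kX^i$ in these coordinates, where $D_{ik}^p$ are the Christoffel symbols of $D$. The coefficient $w$ of a parallel $n$-vector satisfies $w'=-D_{ik}^kX^iw$. Hence the time-one map of the geodesic flow has Jacobian $P_z(X)^2$ with respect to $\mathfrak m$. This map preserves $|X|$, so
\[
\int_{TM}P_z(X)^2\,h(|X|)\,d\mathfrak m=\int_{TM}h(|X|)\,d\mathfrak m
\]
for every measurable $h\ge0$. By Fubini's theorem and Fatou's lemma, \eqref{eqn: growth} holds for almost every $z$. We call such points \emph{good}.

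\emph{Step 2: the frequencies are parallel $1$-forms.}
Fix a good point $z_0$. By Lemma \ref{lem: Fourier}, $\mathcal V$ has a basis $\Omega_\lambda$, $\lambda\in\Lambda$, with $\Omega_\lambda(\nu_{z_0}(X))=\e^{\lambda(X)}$. We have $0\in\Lambda$, since a positive trigonometric polynomial has positive mean.

Let $z_1=\exp_{z_0}X$ be good, with the numbers $\lambda(X)$ distinct. Such points are dense near $z_0$. Let $\Omega'_\mu$ be the basis of $\mathcal V$ associated with $z_1$. Evaluation on $\nu_{z_0}(tX)$ is injective on $\mathcal V$, and it sends both bases to multiples of exponentials in $t$. So the two bases agree up to order and scale, with $\Omega_0'$ corresponding to $\Omega_0$.

It follows that $\Omega_0$ is parallel along all geodesics through $z_1$. Thus $D\Omega_0$ vanishes at $z_1$. By density and analyticity it vanishes on $\tilde M$. In particular, $\Omega_0$ has no zeros.

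In the same way, $F_\lambda=\Omega_\lambda/\Omega_0$ is a multiple of an exponential on each geodesic through $z_1$. Hence
\[
F_\lambda\,DdF_\lambda=dF_\lambda\otimes dF_\lambda
\]
holds at $z_1$, and so on $\tilde M$. By this equation, a zero of $F_\lambda$ would force $F_\lambda$ to vanish on every geodesic through it, which is impossible. Therefore $dF_\lambda/F_\lambda$ is a $D$-parallel holomorphic $1$-form extending $\lambda$, and we denote it by $\lambda$ again.

Put $E=\sum c_\lambda F_\lambda/\bar F_\lambda$. The identity $|\nu|^2=E\,|\Omega_0(\nu)|^2$ holds near $z_0$, hence everywhere. So for \emph{every} $z\in\tilde M$,
\begin{equation}\label{eqn: trig}
P_z(X)=\frac1{E(z)}\sum_{\lambda\in\Lambda}c_\lambda\frac{F_\lambda(z)}{\overline{F_\lambda(z)}}\,
\e^{\lambda_z(X)-\overline{\lambda_z(X)}} .
\end{equation}
The coefficients are non-zero, and the $\lambda_z$ are distinct because the forms are parallel. Thus the set $\{\lambda_z\}$ is determined by $P_z$, and it is invariant under deck transformations.

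\emph{Step 3: the only frequency is zero.}
Suppose not. By compactness we can choose $\lambda\ne0$ and $z$ so that $|\lambda_z|$ is maximal over $\Lambda\times\tilde M$. Let $X$ be the unit vector with $\lambda_z(X)=|\lambda_z|$.

Along the geodesic with initial velocity $X$, both $\lambda(X_t)$ and $|X_t|$ are constant. So $|\lambda|$ is maximal at every point of this geodesic, and there $\lambda=|\lambda|\langle\cdot,X_t\rangle$. At these points the complex Hessian of $|\lambda|^2$ is non-positive:
\[
0\ge\partial\bar\partial|\lambda|^2(Z,\bar Z)=|\nabla_Z\lambda|^2+|\lambda|^2R(Z,\bar Z,X_t,\bar X_t)\qquad\forall\,Z .
\]
Taking the trace gives $\Ric(X_t,\bar X_t)\le0$. By \eqref{eqn: logP}, $\log P_z(tX)$ is subharmonic on $\C$. It is bounded above by \eqref{eqn: trig}, so it is constant.

On the other hand, if $\mu\in\Lambda$ and $\mu_z(X)=|\lambda_z|$, then $\mu=\lambda$ by maximality. So the non-zero frequency $\lambda_z(X)$ occurs in $P_z(tX)$ with a non-zero coefficient. This contradiction shows that $\Lambda=\{0\}$ and $P_z\equiv1$.
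\end{proof}

\begin{cor}\label{cor: Bochner}
On a conservative Hermitian manifold with $\Ric=0$, a holomorphic tensor field whose norm attains a maximum is $\nabla$-parallel.
\end{cor}

\begin{proof}
Such a field $s$ satisfies $g^{i\bar j}\partial_i\partial_{\bar j}|s|^2=|\nabla s|^2$. Apply the strong maximum principle.
\end{proof}

\section{Holonomy Algebras and the Classification}\label{sec: holonomy}

\begin{theorem}\label{thm: main}
Let $(M,g)$ be a compact Hermitian manifold with $H\equiv c$ and symmetric Bochner tensor. If $c\neq0$, then $g$ is K\"ahler. If $c=0$, then the universal cover of $M$ is holomorphically isometric to a product \eqref{eqn: product}.
\end{theorem}

\begin{theorem}\label{thm: Brody}
For a compact Hermitian manifold $(M,g)$ the following are equivalent.
\begin{enumerate}
\item $H\le0$, and the tangent lines of Brody curves are dense in $\mathbb P(TM)$.
\item $M$ has a holomorphic affine connection whose geodesics have constant speed.
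\item The universal cover of $M$ is a product \eqref{eqn: product}.
\end{enumerate}
\end{theorem}

By Propositions \ref{prop: reduction} and \ref{prop: conservative} and by Section \ref{sec: examples}, it remains to prove that (2) implies (3). So let $M$ be compact and conservative. Then $R_{i\bar jk\bar l}$ is skew in $i,k$ and in $j,l$. We have $\Ric=0$, and \eqref{eqn: B1} becomes
\begin{equation}\label{eqn: dbarT}
(\nabla_{\bar Y}T)(X,Z)=-2R(X,\bar Y)Z .
\end{equation}

\subsection{Splitting of the universal cover}

\begin{lem}\label{lem: splitting}
The universal cover is a Hermitian product $G\times N_1\times\dots\times N_k$. Here $G$ is a complex Lie group with a left-invariant metric. Each $N_i$ is complete, simply connected and conservative, with $\Ric=0$. It has a cocompact group of holomorphic isometries, and its Chern holonomy is irreducible and non-trivial.
\end{lem}

\begin{proof}
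Decompose $T\tilde M=V_0\oplus V_1\oplus\dots\oplus V_k$ orthogonally under the holonomy group of $\nabla$. Here $V_0$ is the trivial part, and the other summands are irreducible. The summands are parallel, hence holomorphic.

The value $R(X,\bar Y,Z,\bar W)$ vanishes unless $Z$ and $W$ lie in the same $V_i$ with $i\ge1$. By skew symmetry, the same then applies to all four vectors. Thus $R=\sum R_i$ with $R_i$ supported on $V_i$. By the Ambrose--Singer theorem, the holonomy algebra is a sum $\bigoplus\mathfrak h_i$ with $\mathfrak h_i\ne0$ acting only on $V_i$. In particular the $V_i$ are inequivalent, so a subgroup $\Gamma$ of finite index in $\pi_1(M)$ preserves each of them.

By \eqref{eqn: dbarT}, all components of $T$ are holomorphic, except possibly the components $\Lambda^2V_i\to V_i$ with $i\ge1$. They are $\Gamma$-invariant, so by Corollary \ref{cor: Bochner} they are parallel and invariant under every $\mathfrak h_i$. By Schur's lemma, only two kinds of mixed component can then occur, and we exclude both.

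The first kind is $\Lambda^2V_i\to V_0$. If non-zero, it yields an invariant, hence non-degenerate, $2$-form $\sigma$ on $V_i$. The expression $\sigma(R(X,\bar Y)Z,W)$ is skew in $X,Z$ and symmetric in $Z,W$, so it vanishes. This gives $R_i\equiv0$, which is false.

The second kind is $T(X,Z)=\alpha(X)Z$ for $X\in V_0$ and $Z\in V_i$, with $\alpha$ parallel. Here \eqref{eqn: B2} gives $\nabla_XR_i=-\alpha(X)R_i$, and so $X|R_i|^2=-2\alpha(X)|R_i|^2$. Evaluating at a maximum of $|R_i|$ gives $\alpha=0$.

So the torsion splits, and the Levi-Civita connection preserves the real distributions underlying the $V_i$. The de Rham theorem gives the product, which is holomorphic because the $V_i$ are. The group $\Gamma$ acts cocompactly on each factor. Finally, the factor tangent to $V_0$ has a parallel unitary frame. It consists of complete holomorphic vector fields with constant brackets, so this factor is a complex Lie group.
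\end{proof}

From now on, $N$ is one of the factors $N_i$. We write $m$ for its dimension, $V$ for a tangent space, $\Hol$ for its connected holonomy group and $\mathfrak h$ for the Lie algebra of $\Hol$. The tensors $D^jK$ are holomorphic and invariant under holomorphic isometries. By Corollary \ref{cor: Bochner}, they are all $\nabla$-parallel.

\subsection{Reduction to orthogonal holonomy}

\begin{lem}\label{lem: not flat}
The curvature $K$ of $D$ is non-zero.
\end{lem}

\begin{proof}
Otherwise $D$ is complete and flat, so $N=\C^m$ with its standard connection. Killing forms then have affine coefficients, and $g$ has polynomial coefficients by Theorem \ref{thm: local}. Holomorphic isometries preserve $D$, so they form a real algebraic subgroup $L$ of the complex affine group.

Take a Levi decomposition $L=U\rtimes L'$, with $U$ unipotent and $L'$ reductive. The affine action of $L'$ has a fixed point, so $L'$ is compact. Hence $U$ acts cocompactly on $N$.

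The linear part of $U$ fixes a non-zero covector. This covector defines a $U$-invariant holomorphic $1$-form, which is $\nabla$-parallel by Corollary \ref{cor: Bochner}. That is impossible for irreducible non-trivial holonomy.
\end{proof}

\begin{lem}\label{lem: orthogonal}
The group $\Hol$ preserves a non-zero symmetric complex bilinear form on $V$.
\end{lem}

\begin{proof}
Suppose not. Let $\mathfrak g\subset\mathfrak{gl}(V)$ be the common stabiliser of the tensors $D^jK$. It contains $\mathfrak h$, so it is irreducible. It contains no non-zero scalar, since $K\ne0$. So $\mathfrak g$ is semisimple. Moreover
\begin{equation}\label{eqn: no hom}
\operatorname{Hom}_{\mathfrak g}(V,\mathfrak g)=0,
\end{equation}
since otherwise $V$ would be isomorphic to a simple ideal, which carries an invariant symmetric form.

Write $T_X=T'_X+T''_X$, with $T''_X\in\mathfrak g$ and $T'_X$ in the complement of $\mathfrak g$ for the trace form. Since $D^jK$ is $\nabla$-parallel,
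\[
D_X(D^jK)=-\tfrac12T'_X\cdot D^jK\qquad\forall\,j\ge0 .
\]
These equations determine $T'$ from the $D^jK$. So $T'$ is $\mathfrak g$-invariant and $\nabla$-parallel, and in particular holomorphic. By \eqref{eqn: no hom}, $T'$ is the $\mathfrak g$-invariant component of $T$. It is therefore skew.

The connection
\[
D'=D+\tfrac12T'=\nabla-\tfrac12T''
\]
is holomorphic, has torsion $T'$, and makes $T'$ and all the $D^jK$ parallel. Its curvature $K'$ is thus $D'$-parallel, $\mathfrak g$-invariant and $\mathfrak g$-valued. As in Nomizu's construction \cite{No}, the Bianchi identities of $D'$ say that $\mathfrak a=\mathfrak g\oplus V$ is a Lie algebra. Its bracket extends the action of $\mathfrak g$ by
\[
[X,Z]=-K'(X,Z)-T'(X,Z)\qquad\forall\,X,Z\in V .
\]

The Killing form of $\mathfrak a$ is non-degenerate on the semisimple subalgebra $\mathfrak g$. It vanishes on $V\times V$ by assumption, and on $V\times\mathfrak g$ by \eqref{eqn: no hom}. So $V$ is its kernel, which is a solvable ideal. Being irreducible, $V$ is abelian. Hence $T'=0$ and $K=K'=0$, contrary to Lemma \ref{lem: not flat}.
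\end{proof}

By irreducibility, a multiple $q$ of this form is the complexification of the metric on a $\Hol$-invariant real form $V_\R$ of $V$. We extend $q$ and $V_\R$ by parallel transport. The form $q$ is unique up to a factor of modulus one.

\subsection{Identification of the exceptional factor}

We use the following part of the skew-torsion holonomy theorem \cite{Na,OR}. \emph{If $\mathfrak h$ is a proper irreducible subalgebra of $\mathfrak{so}(m,\R)$, then the real $3$-forms $\Theta$ with $\iota_X\Theta\in\mathfrak h$ for all $X$ form a space of dimension at most one.}

\begin{lem}\label{lem: seven}
We have $m=7$. After rescaling $g$ and $q$, the torsion is a vector cross product for $q$.
\end{lem}

\begin{proof}
For vectors in $V_\R$, put $\psi(X,Y,Z,W)=R(X,\bar Y,Z,\bar W)$. This is skew in $X,Z$ and in $Y,W$. It is also skew in $Z,W$, because $q$ is parallel. So $\psi$ is a $4$-form, and it is real because $\overline{R_{i\bar jk\bar l}}=R_{j\bar il\bar k}$.

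All the $2$-forms $\psi(X,Y,\cdot,\cdot)$ lie in $\mathfrak h$. At a point where $\psi\ne0$, the $3$-forms $\iota_Y\psi$ span a space of dimension at least four. The theorem just quoted gives $\Hol=\SO(m)$ with $m\ge4$.

Lower the upper index of $T$ with $q$. Then \eqref{eqn: dbarT} reads
\begin{equation}\label{eqn: psi}
\nabla_{\bar Y}T=2\,\iota_Y\psi\qquad\forall\,Y\in V_\R .
\end{equation}
So the difference between $T$ and its totally skew part is holomorphic. Its norm is invariant under holomorphic isometries, so it is parallel. As $\SO(m)$ has no invariant $3$-tensor for $m\ge4$, the torsion is a $3$-form.

It follows that $Dq=0$, so $K$ is the Riemann tensor of the holomorphic metric $q$. It is $\SO(m)$-invariant, so $q$ has constant curvature. This constant is non-zero by Lemma \ref{lem: not flat}. The Chern curvature has no $(2,0)$-part, and therefore
\[
K(X,Z)=-\tfrac12(\nabla_XT)_Z+\tfrac12(\nabla_ZT)_X-\tfrac12T_{T(X,Z)}+\tfrac14[T_X,T_Z].
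\]
For a $3$-form $T$ this gives $q(K(X,Z)Z,X)=\frac14q(T(X,Z),T(X,Z))$. After rescaling $g$ and $q$, and adjusting the phase of $q$ together with $V_\R$, we obtain
\[
q(T(X,Z),T(X,Z))=q(X,X)q(Z,Z)-q(X,Z)^2 .
\]
So $T$ is a cross product, and $\C\oplus V$ is a composition algebra. Since $m\ge4$, Hurwitz's theorem gives $m=7$.
\end{proof}

\begin{lem}\label{lem: unique}
The factor $N$ is unique up to scaling and holomorphic isometry.
\end{lem}

\begin{proof}
We recall three standard facts about cross products on $\C^7$. They form a single $\operatorname O(7,\C)$-orbit. Its tangent space at $T$ is $\{\iota_v{*T}\,|\,v\in\C^7\}$. Contraction with $*T$ is injective on bivectors.

Covariant derivatives of $T$ are tangent to this orbit. By \eqref{eqn: psi}, there is a linear map $a$ with $2\iota_Y\psi=\iota_{aY}{*T}$. Contracting again with $Y$ gives $Y\wedge aY=0$. So $a$ is a scalar function, and
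\[
2\psi=a\,{*T}.
\]

The $q$-square of $*T$ is $7$, and that of the real form $\psi$ is non-negative. So $a$ is real, and $T$ is real wherever $\psi\ne0$. By analyticity, $T$ is real everywhere. Conjugating \eqref{eqn: psi} now gives $\nabla_YT=2\iota_Y\psi$. Substituting this in \eqref{eqn: B3}, we find
\[
\psi(X,Y,Z,W)=-\tfrac16\sum_{\mathrm{cyclic\ in}\ X,Y,Z}q(T(X,Y),T(Z,W)).
\]
Thus $R$ and $\nabla T$ are universal expressions in $q$ and $T$.

Consider the $\mathrm G_2$-bundle of orthonormal frames of $V_\R$ in which $T$ is the standard cross product. On it, the $\mathfrak g_2^\perp$-part of the connection form is determined by $\nabla T$. So it is a universal linear function of the tautological form $\theta$ and of $\bar\theta$. The forms $\theta$, $\bar\theta$ and the $\mathfrak g_2$-part of the connection form therefore make up a coframe with constant structure coefficients. These coefficients do not depend on $N$.

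By Cartan's theorem on coframes, any two such manifolds are locally holomorphically isometric. They are analytic, complete and simply connected, so the isometry extends globally.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm: main} and \ref{thm: Brody}]
By Lemmas \ref{lem: splitting}--\ref{lem: unique}, the universal cover of a compact conservative manifold is the product of a complex Lie group with rescaled copies of one seven-dimensional manifold $N$. Apply this to a compact quotient of $Q$ from \S\ref{sec: quotients}. Since $Q$ has dimension seven and is not a Lie group, it is homothetic to $N$. This gives \eqref{eqn: product}.
\end{proof}

\begin{cor}
A compact Hermitian manifold with $H\equiv0$ and symmetric Bochner tensor is locally homogeneous and balanced, and has $\Ric=0$. It is Chern flat if its dimension is at most six, or if it is aspherical.
\end{cor}

\begin{proof}
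The first statement follows from \eqref{eqn: product} and Proposition \ref{prop: Ricci}. Either of the last two conditions forces $k=0$.
\end{proof}

\begin{cor}
Let $M$ be a compact quotient of a product \eqref{eqn: product} by holomorphic isometries. Then every Hermitian metric on $M$ with $H\le0$ has $H\equiv0$ and is again covered by such a product.
\end{cor}

\begin{proof}
Every direction in $M$ is tangent to a Brody curve, and on a compact manifold this property does not depend on the metric. Apply Theorem \ref{thm: Brody}.
\end{proof}

\end{document}
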